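# Which windows, scales and growth rates characterize weighted spaces by mollification?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyt and Sawano characterized weighted spaces of Gelfand–Shilov type, and their convolutor and multiplier spaces, by dyadic mollifications with a pair of windows having a special factorization property. We determine all finite families of test functions and all sets of scales for which these characterizations hold. For arbitrary windows we also identify the space that the mollification estimates define: it consists of those $f$ for which $P(\partial)f$ lies in the given space for every $P$ in a polynomial ideal determined by the moments of the windows. For the Gelfand–Shilov spaces we find the exact admissible growth rates, which answers a question of Neyt and Sawano. The main tool is a local reproducing formula for an arbitrary compactly supported window along an arbitrary lacunary sequence of scales.

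## 1. Introduction

### 1.1 Setting

We work in the setting of [NS]. Write $\mathbb N=\{0,1,\dots\}$, $\mathcal D=C_c^\infty(\mathbb R^d)$ and $B_R=\{|x|\le R\}$. The space of compactly supported distributions is $\mathcal E'$.

Let $E$ be a *solid translation-invariant Banach function space of bounded type*. Thus $E\neq\{0\}$ is a solid Banach space continuously embedded in $L^1_{\rm loc}(\mathbb R^d)$, translations are uniformly bounded on $E$, and $\|f*h\|_E\le\|f\|_E\|h\|_{L^1}$. Such a space contains all bounded measurable functions with compact support. The basic example is $E=L^p$, $1\le p\le\infty$.

A *weight system* is an increasing sequence $\mathcal W=(w_n)$ of locally bounded measurable functions $w_n\ge1$ such that
$$\forall n\ \exists m,C:\qquad w_n(x+y)\le Cw_m(x)\quad(x\in\mathbb R^d,\ |y|\le1).\tag{wM}$$
Fix weight systems $\mathcal W=(w_n)$ and $\mathcal V=(v_n)$. For $f\in\mathcal D'$ put
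$$\|f\|_{n,w}=\max_{|\alpha|\le n}\|w\,\partial^\alpha f\|_E .$$
This is $\infty$ unless all these derivatives are functions with $w\,\partial^\alpha f\in E$. We study the three spaces
$$\begin{aligned}
\mathcal K&=\{f\in\mathcal D':\ \forall n\ \ \|f\|_{n,w_n}<\infty\},\\
\mathcal C&=\{f\in\mathcal D':\ f*\varphi\in\mathcal K\text{ for all }\varphi\in\mathcal D\},\\
\mathcal M&=\{f\in\mathcal D':\ \forall n\ \exists m\ \ \|f\|_{n,w_n/v_m}<\infty\}.
\end{aligned}$$

In the notation of [NS], $\mathcal K$ is the Fréchet space $E^\infty_{\mathcal W}$ and $\mathcal C=\mathcal O_C'(\mathcal D,E_{\mathcal W})$. The multiplier space $\mathcal O_M(\dot{\mathcal B}_{\mathcal V},E^\infty_{\mathcal W})$ is the space $\mathcal M$ built on the module completion $E_{\rm mc}$, which is again an admissible $E$ [NS, Lemma 2.11, Theorem 5.6]. For $v_n=w_n=(1+|x|)^n$ we obtain Schwartz's spaces $\mathcal S$, $\mathcal O_C'$ and $\mathcal O_M$. Note that $\mathcal K$ is the case $v_m\equiv1$ of $\mathcal M$.

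For $\phi\in\mathcal E'$ let $\phi_t=t^{-d}\phi(\cdot/t)$. Let $\Phi$ be a finite nonempty set of nonzero windows, and let $T\subset(0,1]$ be nonempty. For $X=\mathcal K,\mathcal C,\mathcal M$, let $X[\Phi,T]$ be the set of $f\in\mathcal D'$ that satisfy the corresponding condition below for every $\phi\in\Phi$:
$$\begin{aligned}
\mathcal K:&\quad \exists r>0\ \forall n: &&\sup_{t\in T}t^r\|f*\phi_t\|_{n,w_n}<\infty,\\
\mathcal C:&\quad \forall n\ \exists r>0: &&\sup_{t\in T}t^r\|f*\phi_t\|_{0,w_n}<\infty,\\
\mathcal M:&\quad \exists r>0\ \forall n\ \exists m: &&\sup_{t\in T}t^r\|f*\phi_t\|_{n,w_n/v_m}<\infty.
\end{aligned}$$

### 1.2 Previous results

The best result known to me for these spaces is the main theorem of Neyt and Sawano [NS, Theorems 1.1, 6.9, 6.13, 6.14]:

> If $T=\{2^{-j}:j\in\mathbb N\}$ and $\Phi=\{\chi^0,\chi^1\}\subset\mathcal D$ has the *moment-wise decomposition factorization property* (MDFP), then $X[\Phi,T]=X$ for all three spaces.

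They construct MDFP pairs using ultradifferential operators. Integrating the identities that define the MDFP shows that one of the two windows must have nonzero integral.

For a single window with $\int\phi\ne0$, they prove that $f\in\mathcal K$ if and only if $(f*\phi_{2^{-j}})_j$ is *bounded* in $\mathcal K$, provided $E$ is closed in $E_{\rm mc}$ [NS, Proposition 6.1]. They leave open whether this hypothesis on $E$ can be dropped.

Several results in other settings are related.

* Rychkov [R] proved a local reproducing formula for $\phi\in\mathcal D$ with $\int\phi\neq0$ and dyadic scales. We use his telescoping device.
* Pilipović, Scarpalézos and Vindas [PSV], extending a theorem of Oberguggenberger, characterized smoothness and Hölder–Zygmund regularity by the growth of $f*\phi_{1/n}$ in unweighted supremum norms, where $\int\phi=1$.
* Zalcman [Z], following Friedman and Littman [FL], showed that the mean value property with respect to a compactly supported measure is equivalent to a system of homogeneous differential equations.
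* The corresponding polynomial ideal occurs in the Tauberian theorems of Drozhzhinov–Zav'yalov [DZ] and Pilipović–Vindas [PV]. These concern vector-valued distributions that are assumed to be tempered, and a continuum of scales.

### 1.3 New results

For $u\in\mathcal E'$ and $z\in\mathbb C^d$ put
$$\hat u(z)=\langle u,e^{-x\cdot z}\rangle=\sum_{k\ge0}P_k^u(z),\qquad P^u_k(z)=\frac1{k!}\langle u,(-x\cdot z)^k\rangle .$$
Then $\widehat{P(\partial)u}=P\hat u$ and $\widehat{u_t}(z)=\hat u(tz)$.

The *moment ideal* $I_\Phi\subset\mathbb C[z]$ is generated by the homogeneous polynomials $P_k^\phi$ with $\phi\in\Phi$ and $k\in\mathbb N$. Let $Z_\Phi\subset\mathbb C^d$ be its zero set, and put
$$X_\Phi=\{f\in\mathcal D':\ P(\partial)f\in X\text{ for all }P\in I_\Phi\}.$$
If some window has nonzero integral, then $1\in I_\Phi$ and $X_\Phi=X$.

Call $T$ *thick* if there are $c,A>0$ such that $T\cap[cs^A,s]\ne\emptyset$ for all $s\in(0,1]$. For a sequence $t_j\downarrow0$ this means $\log(1/t_{j+1})=O(\log(1/t_j))$. Thus $\{2^{-2^j}\}$ is thick and $\{2^{-j!}\}$ is not.

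**Theorem 1 (what arbitrary windows detect).** *Let $\Phi\subset\mathcal D$ and $X\in\{\mathcal K,\mathcal C,\mathcal M\}$. Then $X_\Phi\subset X[\Phi,T]$, and*
$$X[\Phi,T]=X_\Phi\quad\Longleftrightarrow\quad T\text{ is thick}.$$
*For $X=\mathcal K,\mathcal M$ and thick $T$, the equality also holds for $\Phi\subset\mathcal E'$.*

Say that $X$ is *closed under primitives* if $f\in\mathcal D'$ and $\partial_1f,\dots,\partial_df\in X$ imply $f\in X$.

**Theorem 2 (all admissible windows and scales).** *Let $\Phi\subset\mathcal D$.*

**(a)** *For $X=\mathcal K$ or $\mathcal C$, we have $X[\Phi,T]=X$ if and only if $T$ is thick and some $\phi\in\Phi$ has nonzero integral.*

**(b)** *We have $\mathcal M[\Phi,T]=\mathcal M$ if and only if $T$ is thick and one of the following holds:*

* *some $\phi\in\Phi$ has nonzero integral;*
* *$Z_\Phi=\{0\}$ and $\mathcal M$ is closed under primitives.*

**(c)** *As in [NS, Theorem 1.1], let $E=L^p$ and let the weight systems be $v_n=w_n=e^{n\omega}$, with $\omega\geq0$ nondecreasing along rays from the origin. Then $\mathcal M$ is closed under primitives if and only if $\log(1+|x|)=O(1+\omega(x))$.*

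For a growth rate $a:T\to[1,\infty)$ and $\kappa\in\{0,1\}$, consider the condition
$$\exists C,A\ge1\ \ \forall s\in(0,1]\ \ \exists t\in T\cap(0,s]:\qquad a(t)\,t^{-\kappa}\le Cs^{-A}.\tag{$G_\kappa$}$$

**Theorem 3 (all admissible growth rates).** *Let $\Phi\subset\mathcal D$. Put $\kappa=0$ if some $\phi\in\Phi$ has nonzero integral, and $\kappa=1$ otherwise.*

**(a)** *The equivalence*
$$f\in\mathcal K_\Phi\iff\{a(t)^{-1}f*\phi_t:\ t\in T,\ \phi\in\Phi\}\text{ is a bounded subset of }\mathcal K$$
*holds for all $f\in\mathcal D'$ if and only if $(G_\kappa)$ holds.*

**(b)** *Let $r_n\ge0$ for $n\in\mathbb N$. The equivalence*
$$f\in\mathcal K_\Phi\iff\forall n\ \forall\phi\in\Phi:\ \sup_j2^{-jr_n}\|f*\phi_{2^{-j}}\|_{n,w_n}<\infty$$
*holds for all $f\in\mathcal D'$ if and only if $\sup_n(n-r_n)=\infty$.*

Theorem 2 contains the main theorem of [NS] and replaces its hypotheses by necessary and sufficient ones. Theorem 3(a) with $a\equiv1$ answers the question left open there: [NS, Proposition 6.1] holds for every $E$, and along every sequence of scales tending to $0$.

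The sufficiency of one window with nonzero integral at dyadic scales can also be deduced from Rychkov's formula. The threshold in Theorem 3(b) is the one suggested by the unweighted results of [PSV]. The main new points are the treatment of arbitrary windows, with no nondegeneracy assumption and no a priori growth of $f$, and the exact conditions on windows, scales and rates. The reproducing formula behind them (Theorem 6) is, to my knowledge, also new.

**Examples.**

1. If $d=1$, every nonzero test function, with any number of vanishing moments, characterizes Schwartz's $\mathcal O_M$. Only those with nonzero integral characterize $\mathcal S$ or $\mathcal O_C'$.
2. Let $\eta\in\mathcal D$ with $\int\eta\ne0$. Since $\hat\eta$ is an invertible power series, the window $(\partial_1+\partial_2^2+\dots+\partial_d^d)\eta$ has moment ideal $(z_1,z_2^2,\dots,z_d^d)$. This single window of mean zero characterizes $\mathcal O_M(\mathbb R^d)$. For $d\ge2$ no radial window of mean zero does, because its moment ideal vanishes on the cone $z\cdot z=0$.
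3. Let $\sigma$ be normalized surface measure on the unit sphere. The moment ideal of $\sigma-\delta$ is $(z\cdot z)$. Hence $\Delta f\in\mathcal K$ if and only if, for some $r$, the distributions $t^r(f*\sigma_t-f)$ with $t=2^{-2^j}$ form a bounded subset of $\mathcal K$.

## 2. Preliminaries

All weights $w$ below are positive and measurable, with $w$ and $1/w$ locally bounded. Write $w\prec_Rw'$ if $w(x+y)\le Cw'(x)$ for all $x$ and all $|y|\le R$. We use five elementary facts.

**(F1)** If $w\prec_Rw'$ and $h\in L^1$ is supported in $B_R$, then $\|f*h\|_{n,w}\le C\|h\|_{L^1}\|f\|_{n,w'}$. Indeed, $w|\partial^\alpha f*h|\le C|w'\partial^\alpha f|*|h|$.

**(F2)** Given $n$ and $R$, iterating (wM) gives $w_n\prec_Rw_{n'}$ for all large $n'$. Given also $m'$, we have $v_{m'}\prec_Rv_m$ for large $m$, and hence $w_n/v_m\prec_Rw_{n'}/v_{m'}$.

In particular, all three spaces are stable under differentiation and under convolution with $\mathcal D$, and $\mathcal K\subset\mathcal C$.

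**(F3)** If $g=\sum g_i$ in $\mathcal D'$, then $\|g\|_{n,w}\le\sum\|g_i\|_{n,w}$. This holds because $E$ is complete and embeds continuously in $L^1_{\rm loc}$.

**(F4)** If $w\prec_1w'$, Sobolev's inequality and the uniform boundedness of translations give
$$w(x)|f(x)|\le C\sum_{|\alpha|\le d+1}\int_{x+B_1}w'|\partial^\alpha f|\le C'\|f\|_{d+1,w'}.$$
So every $f\in\mathcal M$ is smooth and satisfies $|f|\le Cv_m$ for some $m$. Every $f\in\mathcal K$ is bounded.

**(F5)** Given $g\in\mathcal C$, $n$ and $R$, there are $q$ and $C$ such that $\|g*\varphi\|_{n,w_n}\le C\|\varphi\|_{C^q}$ for all $\varphi\in C^q$ supported in $B_R$. For $\varphi\in\mathcal D(B_{R+1})$ this follows from the closed graph theorem. The general case follows by mollifying $\varphi$ and using completeness.

We also use two classical theorems. Let $Q_1,\dots,Q_m$ be polynomials, and let $\mathcal J$ be the ideal they generate in the ring of entire functions on $\mathbb C^d$.

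* **Cartan's closure theorem** (see [H, Theorems 6.3.5 and 7.2.9]). The ideal $\mathcal J$ is closed under locally uniform convergence.
* **Division with bounds** [H, Theorem 7.6.11]. There is $N_0$, depending only on the $Q_i$, with the following property. If $\Psi$ is Lipschitz and plurisubharmonic, $F\in\mathcal J$, and $\int|F|^2e^{-\Psi}<\infty$, then $F=\sum Q_iG_i$ with entire $G_i$ satisfying $\int|G_i|^2e^{-\Psi}(1+|z|^2)^{-N_0}<\infty$.

The next lemma is a standard consequence, going back to Ehrenpreis and Malgrange.

**Lemma 4.** *Let $u\in\mathcal E'$ be supported in $B_R$, and suppose every $P^u_k$ lies in the polynomial ideal $(Q_1,\dots,Q_m)$. Then $u=\sum Q_i(\partial)u_i$ with $u_i\in\mathcal E'$. If $u\in\mathcal D$, then for each $q$ the $u_i$ can be chosen in $C^q$ with support in $B_{R+1}$.*

*Proof.* The Taylor series of $\hat u$ converges locally uniformly, so $\hat u\in\mathcal J$. For some $M\geq0$ we have $|\hat u(z)|\le C(1+|z|)^Me^{R|\operatorname{Re}z|}$. Apply division with bounds, taking
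$$\Psi=2R|\operatorname{Re}z|+(M+d+1)\log(1+|z|^2).$$
The mean value inequality on unit balls gives
$$|G_i(z)|\le C(1+|z|)^{M+d+1+N_0}e^{R|\operatorname{Re}z|}.$$
By the Paley–Wiener–Schwartz theorem, $G_i=\hat u_i$ with $u_i$ supported in $B_R$.

Now let $u\in\mathcal D$. Cutting off the usual fundamental solution of $\Delta^\ell$, with $\ell$ large, gives $\delta=\Delta^\ell F+\eta$. Here $F\in C^{2\ell-d-1}$ and $\eta\in\mathcal D$ are supported in $B_1$. Apply the first part with $M=0$ to $u$ and to $\Delta^\ell u$, obtaining $u_i$ and $u_i'$. Then
$$u=\sum Q_i(\partial)\,(F*u_i'+\eta*u_i).$$
The Fourier transform of $F*u_i'$ is $O((1+|\xi|)^{2d+2+N_0-2\ell})$. So $F*u_i'\in C^q$ when $\ell$ is large enough. ∎

## 3. A local reproducing formula for an arbitrary window

Fix $0\ne\phi\in\mathcal E'$ and write $P_k=P_k^\phi$. By Hilbert's basis theorem there is $N$ such that $P_0,\dots,P_N$ generate the moment ideal of $\phi$. If $\hat\phi(0)\neq0$, we take $N=0$.

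The key step is that $N+1$ separated dilates of $\phi$ produce $P_k(\partial)\theta$ for a test function $\theta$ of integral one. Moreover, $\theta$ stays in a fixed bounded set however far apart the scales are.

**Lemma 5.** *There is a bounded set $\mathscr B\subset\mathcal D$ with the following property. Let $\lambda_0,\dots,\lambda_N\in(0,1]$ satisfy $\lambda_{\nu+1}\le\lambda_\nu/2$. Then there are $\theta,\psi_{k\nu}\in\mathscr B$ with $\int\theta=1$ and*
$$P_k(\partial)\theta=\sum_{\nu=0}^N\lambda_\nu^{-N}\,\psi_{k\nu}*\phi_{\lambda_\nu}\qquad(0\le k\le N).\tag{1}$$

*Proof.* For $k>N$ we can write $P_k=\sum_{l\le N}Q_lP_l$ with $Q_l$ homogeneous of degree $k-l\ge N+1-l$. Thus $P_k$ lies in the ideal generated by the polynomials $z^\beta P_l$ with $l\le N$ and $|\beta|=N+1-l$. Lemma 4, applied to $\phi-\sum_{l\le N}P_l(\partial)\delta$, gives $\rho_{l\beta}\in\mathcal E'$ such that
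$$\phi=\sum_{l=0}^NP_l(\partial)\Big(\delta+\sum_{|\beta|=N+1-l}\partial^\beta\rho_{l\beta}\Big).$$
Dilating, we get
$$\phi_\lambda=\sum_{l=0}^NP_l(\partial)\big(\lambda^l\delta+\lambda^{N+1}\sigma_{l,\lambda}\big),\qquad \sigma_{l,\lambda}=\sum_{|\beta|=N+1-l}\partial^\beta\big[(\rho_{l\beta})_\lambda\big].\tag{2}$$
The family $\{\sigma_{l,\lambda}:l\le N,\ 0<\lambda\le1\}$ is bounded in $\mathcal E'$. Also $\hat\sigma_{l,\lambda}(0)=0$, because $|\beta|\ge1$.

Write the Lagrange polynomials of the nodes $\lambda_\nu$ as
$$\prod_{\mu\ne\nu}\frac{\lambda-\lambda_\mu}{\lambda_\nu-\lambda_\mu}=\sum_{k=0}^Nc_{k\nu}\lambda^k .$$
Interpolating $\lambda^l$ shows that $\sum_\nu c_{k\nu}\lambda_\nu^l=\delta_{kl}$ (the Kronecker symbol) for $k,l\le N$. Since $|\lambda_\nu-\lambda_\mu|\ge\lambda_\nu/2$ for $\mu\neq\nu$, we also have
$$|c_{k\nu}|\le4^N\lambda_\nu^{-N}.\tag{3}$$
By (2),
$$\sum_\nu c_{k\nu}\phi_{\lambda_\nu}=\sum_{l=0}^NS_{kl}*P_l(\partial)\delta,\qquad S_{kl}=\delta_{kl}\,\delta+\sum_\nu c_{k\nu}\lambda_\nu^{N+1}\sigma_{l,\lambda_\nu}.\tag{4}$$
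By (3), the entries of the matrix $S$ lie in a bounded subset of $\mathcal E'$ that does not depend on the nodes. Moreover, $\hat S(0)$ is the identity matrix.

Multiply (4) by the adjugate of $S$ over the commutative ring $(\mathcal E',*)$. This gives
$$P_k(\partial)\det S=\sum_{l,\nu}c_{l\nu}\,(\operatorname{adj}S)_{kl}*\phi_{\lambda_\nu}.$$
Fix $\eta\in\mathcal D$ with $\int\eta=1$, and put
$$\theta=\eta*\det S,\qquad\psi_{k\nu}=\sum_l\lambda_\nu^Nc_{l\nu}\;\eta*(\operatorname{adj}S)_{kl}.$$
Then (1) holds, and $\int\theta=\det\hat S(0)=1$.

Convolutions of bounded subsets of $\mathcal E'$ are bounded in $\mathcal E'$, and convolution with $\eta$ maps them to bounded subsets of $\mathcal D$. Together with (3), this gives the set $\mathscr B$. ∎

Call a sequence $(t_i)_{i\ge0}$ in $(0,1]$ *lacunary* if $t_{i+1}\le t_i/2$ for all $i$. Put $t_i=1$ for $i<0$, and
$$\tau_i=t_{i-2N-1}.$$

**Theorem 6.** *For every integer $L\ge1$ there is a constant $C$ with the following property. For every lacunary sequence $(t_i)$ and every $k\le N$ there are $h_{i\beta}\in\mathcal D$ with*
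$$\operatorname{supp}h_{i\beta}\subset B_{C\tau_i},\qquad\|h_{i\beta}\|_{L^1}\le C\,\tau_i^L\,t_i^{-N},$$
*such that for all $f\in\mathcal D'$,*
$$P_k(\partial)f=\sum_{i=0}^\infty\ \sum_{|\beta|\le L}h_{i\beta}*\partial^\beta(f*\phi_{t_i}).\tag{5}$$
*The series, summed in consecutive blocks of $N+1$ indices, converges in $\mathcal D'$.*

*Proof.* Let $\Gamma_j=\{j(N+1),\dots,j(N+1)+N\}$ be the $j$-th block. Put $s_j=t_{j(N+1)}$, so that $s_{-1}=1$. For $i\in\Gamma_j$ we have $s_{j-1}\le\tau_i$.

Apply Lemma 5 to the nodes $t_i/s_j$, $i\in\Gamma_j$. Call the resulting function $\theta^j$, and put $u_j=(\theta^j)_{s_j}$. Dilating (1) by $s_j$ and using $s_j^{N-k}\le1$, we obtain
$$P_k(\partial)u_j=\sum_{i\in\Gamma_j}g_i*\phi_{t_i},\qquad g_i\in\mathcal D(B_{Cs_j}),\quad\|g_i\|_{L^1}\le Ct_i^{-N}.\tag{6}$$

Define
$$V_j=\sum_{l=0}^{L-1}(\delta-u_j)^{*l},\qquad U_j=u_j*V_j=\delta-(\delta-u_j)^{*L},\qquad U_{-1}=0.$$
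The measures $V_j$ have uniformly bounded total variation and are supported in $B_{Cs_j}$.

The function $U_j$ is the $s_j$-dilate of $G=\delta-(\delta-\theta^j)^{*L}$. This $G$ lies in a fixed bounded subset of $\mathcal D$ and satisfies $\hat G(z)=1+O(|z|^L)$ at the origin. Taylor's formula for $e^{-x\cdot z}$ therefore gives
$$G-\delta=\sum_{|\beta|=L}\partial^\beta G^{\beta},\qquad G^{\beta}=\frac L{\beta!}\int_0^1(1-s)^{L-1}\big((-x)^\beta G\big)_s\,ds .$$
The functions $G^{\beta}$ have uniformly bounded supports and $L^1$ norms. After dilation,
$$U_j-\delta=s_j^L\sum_{|\beta|=L}\partial^\beta\big[(G^{\beta})_{s_j}\big].$$
Consequently, for all $j\geq0$,
$$U_{j+1}-U_{j-1}=\sum_{|\beta|\le L}\partial^\beta H_{j\beta},\qquad\operatorname{supp}H_{j\beta}\subset B_{Cs_{j-1}},\quad\|H_{j\beta}\|_{L^1}\le Cs_{j-1}^L.\tag{7}$$
For $j=0$ we simply take $H_{00}=U_1$ and the other terms zero.

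Finally,
$$\sum_{j=0}^Ju_j*V_j*(U_{j+1}-U_{j-1})=U_J*U_{J+1}.$$
The right side has integral one, bounded $L^1$ norm, and support shrinking to $\{0\}$. So its convolution with $P_k(\partial)f$ tends to $P_k(\partial)f$ in $\mathcal D'$. Inserting (6) and (7) gives (5), with $h_{i\beta}=g_i*V_j*H_{j\beta}$ for $i\in\Gamma_j$. ∎

**Corollary 7.** *Let $w\prec_1w'$, let $(t_i)$ be lacunary, and let $L\geq1$. Suppose $f\in\mathcal D'$ satisfies*
$$\sum_i\tau_i^L\,t_i^{-N}\,\|f*\phi_{t_i}\|_{n+L,w'}<\infty.\tag{8}$$
*Then for each $k\le N$ there are $i_0\in\mathbb N$ and $h_i\in\mathcal D$ such that*
$$P_k(\partial)f=f_1+\sum_{i<i_0}h_i*(f*\phi_{t_i}),\qquad\|f_1\|_{n,w}<\infty.\tag{9}$$

*Proof.* Choose a multiple $i_0$ of $N+1$ such that all $h_{i\beta}$ with $i\ge i_0$ are supported in $B_1$. Let $f_1$ be the part of (5) with $i\ge i_0$, and estimate it by (F1) and (F3). For $i<i_0$ put $h_i=\sum_\beta\partial^\beta h_{i\beta}$. ∎

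The next lemma selects the scales.

**Lemma 8.** *Let $a:T\to[1,\infty)$. Assume either $(G_1)$, or $(G_0)$ and $N=0$. Then there are a lacunary sequence $(t_i)$ in $T$ and an integer $L\geq1$ such that*
$$\sum_i\tau_i^L\,t_i^{-N}a(t_i)<\infty.$$

*Proof.* Starting from $t_{-1}=1$, use $(G_\kappa)$ with $s=t_{i-1}/2$ to choose $t_i\in T$ with
$$t_i\le t_{i-1}/2,\qquad a(t_i)t_i^{-\kappa}\le C't_{i-1}^{-A}.$$

If $N=0$, then $\tau_i=t_{i-1}$ and $a(t_i)\le C'\tau_i^{-A}$.

If $\kappa=1$, then both $a(t_i)$ and $1/t_i$ are at most $C't_{i-1}^{-A}$. Iterating at most $2N+1$ times bounds both by a constant times $\tau_i^{-A^{2N+1}}$.

In either case $t_i^{-N}a(t_i)\le C''\tau_i^{-B}$ with $B=(N+1)A^{2N+1}$. Any integer $L\ge B+1$ works. ∎

For $a(t)=t^{-r}$ with $r>0$, each of $(G_0)$ and $(G_1)$ is equivalent to the thickness of $T$.

## 4. The positive parts of Theorems 1 and 3

Both $X_\Phi$ and $X[\Phi,T]$ are the intersections of the corresponding spaces for the individual windows. We therefore fix one window $\phi$ and keep the notation of Section 3. Then $f\in X_{\{\phi\}}$ if and only if $P_k(\partial)f\in X$ for all $k\le N$.

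### 4.1 The inclusion $X_\Phi\subset X[\Phi,T]$

By Lemma 4, $\phi=\sum_{k\le N}P_k(\partial)u_k$ with $u_k\in\mathcal E'$. Hence
$$f*\phi_t=\sum_{k\le N}t^k\,(P_k(\partial)f)*(u_k)_t.\tag{10}$$

*The spaces $\mathcal M$ and $\mathcal K$, with $\phi\in\mathcal E'$.* By the structure theorem for $\mathcal E'$, we can write $u_k=\sum_{|\beta|\le q}\partial^\beta g_{k\beta}$ with continuous $g_{k\beta}$ supported in a ball $B_R$. If $w\prec_Rw'$, then (10) and (F1) give
$$\sup_{0<t\le1}\|f*\phi_t\|_{n,w}\le C\sum_{k\le N}\|P_k(\partial)f\|_{n+q,w'}.$$
By (F2), this proves the inclusion.

It also shows that $\{f*\phi_t:0<t\le1\}$ is bounded in $\mathcal K$ whenever $f\in\mathcal K_\Phi$. So the implications "$\Rightarrow$" in the two equivalences of Theorem 3 always hold.

*The space $\mathcal C$, with $\phi\in\mathcal D(B_R)$.* Given $n$, choose $q$ by (F5) for the distributions $P_k(\partial)f$, $k\le N$, and the ball $B_{R+1}$. By Lemma 4 we may take $u_k\in C^q$ supported in $B_{R+1}$. Then (10) gives $\|f*\phi_t\|_{0,w_n}\le Ct^{-d-q}$ for $0<t\le1$.

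### 4.2 The inclusion $X[\Phi,T]\subset X_\Phi$ for thick $T$

*The spaces $\mathcal M$ and $\mathcal K$, with $\phi\in\mathcal E'$.* It suffices to treat $\mathcal M$. Let $f\in\mathcal M[\{\phi\},T]$, with exponent $r$. Choose $(t_i)$ and $L$ by Lemma 8 for $a(t)=t^{-r}$. Given $n$, choose in turn:

* $n'\ge n+L$ with $w_n\prec_1w_{n'}$;
* $m'$ with $\|f*\phi_t\|_{n',w_{n'}/v_{m'}}\le Ct^{-r}$ for $t\in T$;
* $m$ with $w_n/v_m\prec_1w_{n'}/v_{m'}$.

Corollary 7 gives (9) with $\|f_1\|_{n,w_n/v_m}<\infty$. The finite sum in (9) lies in $\mathcal M$, since each $f*\phi_{t_i}$ does. After increasing $m$, we get $\|P_k(\partial)f\|_{n,w_n/v_m}<\infty$. As $n$ was arbitrary, $P_k(\partial)f\in\mathcal M$.

*The space $\mathcal C$.* Let $f\in\mathcal C[\{\phi\},T]$ and $\varphi\in\mathcal D$, and put $g=f*\varphi$. Then $\partial^\alpha(g*\phi_t)=(f*\phi_t)*\partial^\alpha\varphi$. By (F1) and (F2), for each $n'$ there is $r>0$ such that
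$$\|g*\phi_t\|_{q,w_{n'}}\le C_q\,t^{-r}\qquad\text{for all }q\in\mathbb N,\ t\in T.\tag{11}$$
Here $r$ does not depend on $q$. In particular, $g*\phi_t\in\mathcal K$ for $t\in T$.

Given $n$, choose $n'$ with $w_n\prec_1w_{n'}$. Then choose $r$ as in (11), and finally $(t_i)$ and $L$ by Lemma 8 for $a(t)=t^{-r}$. Corollary 7 applies to $g$, and the finite sum in (9) lies in $\mathcal K$. So $\|P_k(\partial)g\|_{n,w_n}<\infty$.

Thus $(P_k(\partial)f)*\varphi\in\mathcal K$ for every $\varphi\in\mathcal D$, which means $P_k(\partial)f\in\mathcal C$.

### 4.3 Sufficiency in Theorem 3

We prove the implications "$\Leftarrow$". In both parts the hypothesis puts each sampled $f*\phi_t$ in $\mathcal K$, so the finite sum in (9) lies in $\mathcal K$. It remains to verify (8) for each $n$, with $w=w_n$ and a suitable $w'=w_{n'}$.

**(a)** Assume $(G_\kappa)$. If $\kappa=0$, use only a window with nonzero integral. For it, $N=0$ and $P_0$ is a nonzero constant. If $\kappa=1$, treat every window in turn. In both cases Lemma 8 supplies $(t_i)$ and $L$. Then (8) holds for any $n'\ge n+L$ with $w_n\prec_1w_{n'}$.

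**(b)** Assume $\sup_n(n-r_n)=\infty$. Since all $r_n\geq0$, we can choose $n'$ with $w_n\prec_1w_{n'}$ and $n'-r_{n'}>n+N$. Take $L=n'-n$ and $t_i=2^{-i}$. As $\tau_i\le2^{2N+1}t_i$, the sum in (8) is at most
$$C\sum_i2^{-i(L-N-r_{n'})}<\infty.$$

## 5. The negative parts of Theorems 1 and 3

Now let $\Phi\subset\mathcal D$, and let $\kappa$ be as in Theorem 3. Fix a nonzero homogeneous $P\in I_\Phi$ and a unit vector $\xi\in\mathbb R^d$ with $P(\mathrm i\xi)\ne0$. Fix $\chi\in\mathcal D(B_1)$ with $\int\chi=1$ and $\hat\chi\ge0$ on $\mathrm i\mathbb R^d$; the convolution square of a suitable real even test function will do. For $\lambda\ge1$ put
$$e_\lambda(x)=\chi(x)e^{\mathrm i\lambda\xi\cdot x}.$$

For $\phi\in\Phi$, $0<t\le1$ and $n,M\in\mathbb N$, we have
$$\|e_\lambda*\phi_t\|_{C^n}\le C_n\,t^\kappa\lambda^{n+1},\tag{12}$$
$$\|e_\lambda*\phi_t\|_{C^n}\le C_{n,M}\,t^{-n}(\lambda t)^{-M}.\tag{13}$$
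For $\kappa=0$, (12) is immediate. For $\kappa=1$, it follows from $\int\phi=0$ and the mean value theorem. To get (13), integrate by parts $M$ times in
$$\partial^\alpha(e_\lambda*\phi_t)(x)=t^{-|\alpha|}e^{\mathrm i\lambda\xi\cdot x}\int e^{-\mathrm i\lambda t\,\xi\cdot y}\,\chi(x-ty)\,\partial^\alpha\phi(y)\,dy .$$

We also need the following observation.

**(∗)** *Let $b>0$ and $\lambda_k\geq 1$ satisfy $\sum_k\lambda_k^{-b}<\infty$, and put $f=\sum_k\lambda_k^{-b}e_{\lambda_k}$. Then $P(\partial)f$ is not smooth.*

Indeed, $\hat f(\mathrm i\lambda_k\xi)=\sum_l\lambda_l^{-b}\hat\chi(\mathrm i(\lambda_k-\lambda_l)\xi)\ge\lambda_k^{-b}$, and $\lambda_k\to\infty$. So the Fourier transform of the compactly supported distribution $P(\partial)f$ is not rapidly decreasing.

### 5.1 Necessity in Theorem 3(a)

Suppose $(G_\kappa)$ fails. Then for each $k\ge1$ there is $s_k\in(0,2^{-k}]$ such that
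$$t^\kappa\le s_k^k\,a(t)\qquad\text{for all }t\in T\cap(0,s_k].$$
Otherwise $(G_\kappa)$ would hold with $A=k$ and $C=2^{k^2}$.

Put $\lambda_k=s_k^{-2}$ and $f=\sum_k\lambda_k^{-1}e_{\lambda_k}$. Let $t\in T$.

* If $t\le s_k$, then (12) gives $\|e_{\lambda_k}*\phi_t\|_{C^n}\le C_n\,a(t)\,s_k^{k-2n-2}$.
* If $t>s_k$, then $\lambda_kt>1/s_k$, and (13) with $M=n+1$ gives $\|e_{\lambda_k}*\phi_t\|_{C^n}\le C_{n,n+1}\,s_k$.

Both bounds are summable in $k$, and $a\geq1$. Hence $\{a(t)^{-1}f*\phi_t:t\in T,\ \phi\in\Phi\}$ is bounded in $\mathcal D$, and therefore in $\mathcal K$. By (∗), $P(\partial)f$ is not smooth, so $f\notin\mathcal K_\Phi$.

### 5.2 Necessity in Theorem 3(b)

Suppose $n-r_n\le q$ for all $n$, where $q\in\mathbb N$. The function $f=\sum_k2^{-k(q+1)}e_{2^k}$ is $C^q$ and compactly supported. Hence, for $0<t\le 1$,
$$\|f*\phi_t\|_{n,w_n}\le C_nt^{-\max(n-q,0)}\le C_nt^{-r_n}.$$
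But $f\notin\mathcal K_\Phi$ by (∗). This completes the proof of Theorem 3. ∎

### 5.3 Necessity of thickness in Theorem 1

Suppose $T$ is not thick.

*The spaces $\mathcal K$ and $\mathcal M$.* Condition $(G_\kappa)$ fails for $a(t)=1/t$. The function $f$ of Section 5.1 then lies in $\mathcal K[\Phi,T]\subset\mathcal M[\Phi,T]$. Since $P(\partial)f$ is not smooth, $f$ lies in neither $\mathcal K_\Phi$ nor $\mathcal M_\Phi$.

*The space $\mathcal C$.* Let $y_k=(4k,0,\dots,0)$ for $k\ge1$. Choose $R$ such that all the functions $e_\lambda*\phi_t$ are supported in $B_R$.

Since $T$ is not thick, for each $k$ there are arbitrarily small $s$ with $T\cap[s^{2k+1},s]=\emptyset$. Choose such an $s=s_k$ so small that
$$s_k\big(1+\|w_k1_{y_k+B_R}\|_E\big)\le2^{-k},\qquad C_{0,2k+2}\,s_k\le1.$$
Put $\lambda_k=s_k^{-2}$ and define the locally finite sum
$$f=\sum_{k\geq1}\lambda_k^k\,e_{\lambda_k}(\cdot-y_k).$$

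Let $t\in T$. For each $k$ there are two cases.

* If $t>s_k$, then (13) with $M=2k+2$ gives $\lambda_k^k\|e_{\lambda_k}*\phi_t\|_\infty\le s_k$.
* If $t<s_k^{2k+1}$, then $\lambda_k^k\|e_{\lambda_k}*\phi_t\|_\infty\le Cs_k^{-2k}\le Cs_k/t$.

By (F3), for every $n$,
$$\|f*\phi_t\|_{0,w_n}\le\frac Ct\sum_ks_k\|w_n1_{y_k+B_R}\|_E\le\frac{C_n}t .$$
So $f\in\mathcal C[\Phi,T]$.

Take $\tilde\chi\in\mathcal D(B_2)$ equal to $1$ near $B_1$, and put $\varphi^k=\tilde\chi\, e^{\mathrm i\lambda_k\xi\cdot x}$. Then
$$\big|(P(\partial)f*\varphi^k)(y_k)\big|=\lambda_k^k\,|P(\mathrm i\lambda_k\xi)|\ge|P(\mathrm i\xi)|\,\lambda_k^k .$$
If $P(\partial)f$ were in $\mathcal C$, then (F4) and (F5) would bound the left side by $C\|\varphi^k\|_{C^q}\le C'\lambda_k^q$ for a fixed $q$. This is impossible as $k\to\infty$. So $f\notin\mathcal C_\Phi$, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We have $X\subset X_\Phi\subset X[\Phi,T]$. By Theorem 1, $X[\Phi,T]=X$ if and only if $T$ is thick and $X_\Phi=X$. The last equality holds if some window has nonzero integral.

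For (a) and (b), it remains to treat the case where all windows have integral zero. Then every $P\in I_\Phi$ vanishes at $0$, so $\partial_1f,\dots,\partial_df\in X$ implies $f\in X_\Phi$. Therefore
$$X_\Phi=X\quad\Longrightarrow\quad X\text{ is closed under primitives}.\tag{14}$$
A space that is closed under primitives contains the constants, and hence the coordinate functions.

**(a)** If $\int\varphi=1$, then $x_1*\varphi$ is unbounded. By (F4), the function $x_1$ is not in $\mathcal C$, and so not in $\mathcal K$. Thus neither space is closed under primitives, and (14) gives $X_\Phi\ne X$.

**(b)** Suppose $\mathcal M_\Phi=\mathcal M$. By (14), $\mathcal M$ is closed under primitives.

The set $Z_\Phi$ is a complex cone containing $0$. Suppose it contains a point $\zeta\ne0$. After scaling, we may assume $\zeta\cdot\mathbf e=1$ for some standard basis vector $\mathbf e$. By Weierstrass interpolation there is an entire function $F$ on $\mathbb C$ with
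$$F(j)=j\,v_j(j\mathbf e)\qquad(j\in\mathbb N).$$
Put $f(x)=F(\zeta\cdot x)$. For all $k$ and all $\phi\in\Phi$,
$$P_k^\phi(\partial)f=P_k^\phi(\zeta)\,F^{(k)}(\zeta\cdot x)=0,$$
so $f\in\mathcal M_\Phi$. But $f(j\mathbf e)\ge j\,v_m(j\mathbf e)$ whenever $j\ge m$, so $f\notin\mathcal M$ by (F4). This contradiction shows $Z_\Phi=\{0\}$.

Conversely, suppose $Z_\Phi=\{0\}$ and $\mathcal M$ is closed under primitives. By the Nullstellensatz, $I_\Phi$ contains all monomials of some degree $q$. If $f\in\mathcal M_\Phi$, then all derivatives of $f$ of order $q$ lie in $\mathcal M$. Applying closure under primitives $q$ times gives $f\in\mathcal M$.

**(c)** Here $\mathcal M$ consists of the smooth $f$ such that, for every $\alpha$, we have $e^{-m\omega}\partial^\alpha f\in L^p$ for some $m$.

If $\mathcal M$ is closed under primitives, it contains the coordinate functions. Then (F4) gives
$$1+|x|\le Ce^{m_0\omega(x)}\quad\text{for some }C\text{ and }m_0.\tag{15}$$
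This is equivalent to $\log(1+|x|)=O(1+\omega(x))$.

Conversely, assume (15), and let $\partial_1f,\dots,\partial_df\in\mathcal M$. Then $f$ is smooth, and by (F4) we have $|\nabla f|\le Ce^{m\omega}$ for some $m$. Integrating along the segment from $0$ to $x$ and using the monotonicity of $\omega$, we get
$$|f(x)|\le|f(0)|+C|x|e^{m\omega(x)}\le C'e^{(m+m_0)\omega(x)}.$$
By (15), $e^{-(d+1)m_0\omega}\in L^p$. Hence $e^{-(m+(d+2)m_0)\omega}f\in L^p$. The derivatives of positive order satisfy the required condition by assumption, so $f\in\mathcal M$. ∎
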